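\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathcal F}
\newcommand\fg{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\fh{\mathfrak h}

\begin{document}

\title{Kirwan surjectivity beyond Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kirwan map in equivariant basic cohomology for Hamiltonian actions on closed presymplectic manifolds whose null foliations need not be Riemannian. For isometric torus actions on foliations with a transverse metric of signature $(p,q)$, we show that Kirwan surjectivity always holds if $\min(p,q)\le1$, and can fail in every other signature. The main counterexample is a real analytic, transversely pseudo-K\"ahler flow on a closed $5$-manifold. Its leaf space is a symplectic quasifold and its basic cohomology is finite-dimensional, yet it violates Kirwan surjectivity, Kirwan injectivity and the Morse inequalities. Without a transverse metric the failure is as large as possible. Starting from any closed Hamiltonian manifold with a smooth symplectic quotient, an arbitrarily small perturbation shrinks the image of the Kirwan map to the subring generated by the symplectic class and the characteristic classes.
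\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact connected Lie group $G$ act on a closed symplectic manifold $M$ with moment map $\mu$, and let $0$ be a regular value. Kirwan \cite{Kir84} showed by Morse theory that every equivariant cohomology class of $\mu^{-1}(0)$ extends to $M$. If the symplectic form is replaced by a closed $2$-form of constant rank, the symplectic geometry takes place on the leaf space of the null foliation $\F$. The appropriate cohomology is then the equivariant basic cohomology of Goertsches and T\"oben \cite{GT18}, and restriction defines the basic Kirwan map
\[
\kappa:H_{\fg}(M,\F)\longrightarrow H_{\fg}(\mu^{-1}(0),\F).
\]
Lin and Sjamaar \cite{LS17} proved that the convexity theorems survive in this setting. They need a cleanness condition on the action, but no condition on the foliation. Lin and Wang open their paper \cite{LW24} with the question of whether Kirwan's theorems survive as well.

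The positive answers for surjectivity known to us all use a transverse Riemannian metric. Casselmann \cite{Ca17} treated $K$-contact manifolds. Lin and Wang \cite{LW24} treated isometric actions of abelian Lie algebras on Riemannian foliations, by a Morse theory built on Molino's structure theorem. They point out that this covers symplectic orbifolds and many of the symplectic quasifolds of Prato \cite{Pra01}. For injectivity, see also Lin and Yang \cite{LY23}.

In this paper we answer the question for general presymplectic manifolds, and we determine exactly which transverse metrics can replace the Riemannian one. All our actions are \emph{leafwise nontangent}, meaning that no nonzero vector is tangent both to an orbit and to a leaf. Such actions are clean in the sense of \cite{LS17}.

\begin{theorem}(\textbf{Signature Criterion})\label{intro1}
Let $p,q\ge0$, with $p+q$ even and positive. The following are equivalent.
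\begin{itemize}
\item[a)] $\min(p,q)\le1$.
\item[b)] For every closed presymplectic manifold with a transverse metric of signature $(p,q)$, and every isometric leafwise nontangent Hamiltonian torus action on it, the basic Kirwan map is surjective at every regular value.
\end{itemize}
\end{theorem}

The negative half comes from one explicit example.

\begin{theorem}(\textbf{A Pseudo-K\"ahler Counterexample})\label{intro2}
Let $Y$ be the unit tangent bundle of a closed hyperbolic surface $\Sigma$ of genus $m$. Then $M=Y\times S^2$ carries a real analytic presymplectic form whose null foliation is transversely pseudo-K\"ahler of signature $(2,2)$. The rotation of $S^2$ is isometric, leafwise nontangent and Hamiltonian, with moment map $\mu:M\to[-\frac12,\frac12]$, and the following hold.
\begin{itemize}
\item[1)] For $0<|c|<\frac12$ the reduced leaf space at $c$ is $\Sigma$, and the Kirwan map at $c$ is not surjective.
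\item[2)] Restriction to the fixed set is not injective on equivariant basic cohomology.
\item[3)] The basic Betti numbers are $1,0,2,4m,2$. They violate the Morse inequalities for $\mu$.
\end{itemize}
\end{theorem}

It has been known since Schwarz \cite{Sch74} that basic cohomology can be infinite-dimensional, but that is not the cause of the failure here. The foliation is a smooth circle fibration outside one level of $\mu$. Near that level its leaf space is the quotient of an open subset of $\C^2$ by a countable linear group. In particular, Kirwan surjectivity does not hold for all compact symplectic quasifolds.

When no transverse metric is assumed, only the classes that extend for trivial reasons are guaranteed to extend.

\begin{theorem}(\textbf{Maximal Failure})\label{intro3}
Let $(N,\sigma,\mu)$ be a closed connected Hamiltonian $G$-manifold, where $G$ is compact, connected and nontrivial. Suppose that $G$ acts freely on $\mu^{-1}(0)\neq\varnothing$, with symplectic quotient $(B,\sigma_B)$. Then there are presymplectic forms on $N\times S^1$, arbitrarily $C^\infty$-close to $\sigma$ and with the same moment map, whose Kirwan map has target $H(B)$ and has image exactly the subring generated by $[\sigma_B]$ and the characteristic classes of $\mu^{-1}(0)\to B$.
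\end{theorem}

Theorem \ref{intro1} combines Theorem \ref{lorentz} and Corollary \ref{allsign}. Theorem \ref{intro2} combines Proposition \ref{model} and Theorem \ref{failure}, and Theorem \ref{intro3} is Theorem \ref{maximal}.

Lorentzian foliations may have unbounded holonomy and may be transversely incomplete, cf.\ \cite{BMT06}, so Molino theory is not available for the positive half of Theorem \ref{intro1}. The new ingredient is Lemma \ref{dual}. It shows that a Lorentzian metric and a symplectic form together produce enough transverse vector fields for Morse theory. The rest of that proof follows the strategy of Atiyah--Bott \cite{AB83}, Kirwan \cite{Kir84} and Lin--Wang \cite{LW24}. It uses the foliated Thom isomorphism of \cite{LS21}, and a generic shift of the moment map as in Paradan \cite{Pa99}. We prove this half only for tori, and do not treat nonabelian actions on Lorentzian foliations.

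The dynamics behind Theorem \ref{intro2} is classical. On a hyperbolic surface, periodic magnetic flows degenerate to the horocycle flow, see Arnold \cite{Ar61} and Ginzburg \cite{Gi96}. Related degenerations of closed orbits in indefinite signature were studied by Mounoud and Suhr \cite{MS13}. We place this degeneration at a regular level of a moment map.

Section \ref{review} fixes notation and recalls the two results that we need from \cite{LS21}. Section \ref{morse} develops Morse theory on Lorentzian foliations and proves Kirwan surjectivity for them. Section \ref{example} constructs the pseudo-K\"ahler example and computes its cohomology. Section \ref{general} treats general presymplectic manifolds.

\section{Review of equivariant basic cohomology}\label{review}

Let $(M,\F)$ be a foliated manifold with normal bundle $N\F$. A form $\eta$ is \textbf{basic} if $\iota_R\eta=\mathcal L_R\eta=0$ for all vector fields $R$ tangent to $\F$. A map is \textbf{foliate} if it sends leaves into leaves, and a set is \textbf{saturated} if it is a union of leaves. We also write $\F$ for the restriction of the foliation to a saturated submanifold.

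A \textbf{transverse vector field} is a holonomy invariant section of $N\F$. Any lift of it to $TM$ is a foliate vector field, that is, its flow is foliate. A \textbf{transverse metric} is a holonomy invariant nondegenerate symmetric form $g$ on $N\F$. It is \textbf{Lorentzian} if it has exactly one negative direction.

A \textbf{presymplectic form} is a closed $2$-form $\omega$ of constant rank. Its null foliation is defined by $T\F=\ker\omega$.

\begin{definition}
An action of a compact connected Lie group $G$ on $(M,\omega)$ is \textbf{Hamiltonian} if there is an equivariant map $\mu:M\to\fg^*$ with $\iota(\xi_M)\omega=d\mu^\xi$ for all $\xi\in\fg$. It is \textbf{leafwise nontangent} if $\xi_M(x)\in T_x\F$ implies $\xi_M(x)=0$.
\end{definition}

The components of $\mu$ are basic functions. For a leafwise nontangent action, the zero set of $\xi_M$ is the zero set of $d\mu^\xi$, so it is saturated. Moreover, the image of $d\mu_x$ is the annihilator of the stabilizer algebra $\fg_x$.

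The \textbf{equivariant basic cohomology} $H_\fg(M,\F)$ is the cohomology of the complex $(S\fg^*\otimes\Omega(M,\F))^G$, where $\Omega(M,\F)$ is the space of basic forms and $(d_\fg\eta)(\xi)=(d-\iota(\xi_M))\eta(\xi)$. The next two results make no assumption on the foliations involved. They are also recalled in \cite[Sec.~4]{LW24}.

\begin{lemma}(\cite[Lemma 4.4.1]{LS21})\label{homotopy}
Maps that are joined by an equivariant foliate homotopy induce the same map in equivariant basic cohomology.
\end{lemma}

\begin{theorem}(\cite[Thm.~4.6.1, Sec.~4.8]{LS21})\label{thom}
Let $\pi:\nu\to C$ be an oriented equivariant foliated vector bundle. Suppose that it has an invariant basic positive definite fiber metric and an invariant basic metric connection. Then $\nu$ has an equivariant basic Thom form $\tau$. The map $\eta\mapsto\tau\wedge\pi^*\eta$ induces an isomorphism from $H_\fg(C,\F)$ onto the equivariant basic cohomology of $\nu$ with vertically compact supports.
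\end{theorem}

We use this through a version of the Atiyah--Bott lemma \cite{AB83}.

\begin{lemma}\label{gysin}
In Theorem \ref{thom}, let $G=T$ be a torus and let $C$ be compact and connected. Suppose that a subalgebra $\fh\subset\ft$ acts trivially on $C$, and that some element of $\fh$ acts invertibly on the fibers of $\nu$. Then $H_\ft(\nu,\F)\to H_\ft(\nu\setminus C,\F)$ is surjective.
\end{lemma}

\begin{proof}
Write $\ft=\fh\oplus\mathfrak k$, so that $H_\ft(C,\F)=S\fh^*\otimes H_{\mathfrak k}(C,\F)$. Consider the Euler class $e=[\tau|_C]$. Its term of highest degree in $S\fh^*$ is a nonzero multiple of the product of the weights of $\fh$ on a fiber. This polynomial is nonzero, so $e$ is not a zero divisor.

Let $\eta$ be a closed equivariant basic form on $\nu\setminus C$. Let $\chi$ be a function of the fiber norm that equals $0$ near $C$ and $1$ outside a compact set. Then $d_\ft(\chi\eta)$ is closed and compactly supported, so it is cohomologous to $\tau\wedge\pi^*\eta'$ for some closed $\eta'$. Restriction to $C$ gives $e[\eta']=0$, and hence $[\eta']=0$. Thus $d_\ft(\chi\eta)=d_\ft\gamma$ with $\gamma$ compactly supported. The closed form $\chi\eta-\gamma$ agrees with $\eta$ outside a large disk bundle. By Lemma \ref{homotopy} it restricts to the class $[\eta]$.
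\end{proof}

\section{Equivariant Morse theory on Lorentzian foliations}\label{morse}

Throughout this section $(M,\omega)$ is a closed connected presymplectic manifold with a transverse Lorentzian metric $g$. A torus $T$ acts on $M$ preserving $g$, and the action is leafwise nontangent and Hamiltonian with moment map $\mu$. The word \emph{invariant} refers to $T$. We fix an invariant complement to $T\F$ in $TM$ and use it to lift transverse vector fields.

\subsection{Transverse vector fields}

\begin{lemma}\label{split}
There is a smooth splitting $N\F=L^+\oplus L^-\oplus E$, preserved by $T$ and by holonomy, such that $L^\pm$ are null line bundles and $E=(L^+\oplus L^-)^\perp$ is positive definite.
\end{lemma}

\begin{proof}
Define $A$ by $\omega(u,v)=g(Au,v)$. At each point $A$ is invertible and $g$-skew. The flow $e^{tA}$ acts on the set of lines on which $g\le0$. This set is a closed ball, so the flow has a fixed point. Hence $A$ has a real eigenvalue $\ell\ne0$, and by skewness $-\ell$ is an eigenvalue too.

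The corresponding eigenvectors are null and independent, so they span a Lorentzian plane. On its positive definite complement the eigenvalues of $A$ are imaginary. Therefore $\pm|\ell|$ are simple eigenvalues, and their eigenlines form the required bundles $L^\pm$.
\end{proof}

The $g$-gradient of a basic function may be null, so it cannot serve as a gradient in Morse theory. The next lemma replaces it.

\begin{lemma}\label{dual}
Let $C$ be the zero set of an invariant basic function. Let $\eta_1,\dots,\eta_k$ be invariant basic $1$-forms that are linearly independent at each point of $C$. Then there are invariant transverse vector fields $v_1,\dots,v_k$ on $M$ with $\eta_i(v_j)=\delta_{ij}$ near $C$.
\end{lemma}

\begin{proof}
Write $C=\rho^{-1}(0)$ with $\rho\ge0$ invariant and basic. First let $k=1$ and $\eta=\eta_1$. Let $w_E$ and $w_L$ be the components of the $g$-dual of $\eta$ in $E$ and in $L^+\oplus L^-$. Put
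\[
P=g(w_L,w_L),\qquad v_0=w_E+Pw_L,\qquad s=\eta(v_0)=g(w_E,w_E)+P^2\ge0 .
\]
The function $P$ vanishes exactly where $\eta$ kills at least one of $L^\pm$. So at a zero of $\rho+s$ the form $\eta$ kills $E$ and, being nonzero, exactly one of $L^\pm$. The zero set of $\rho+s$ is therefore a disjoint union of two compact sets $C^\pm$, with $\eta|_{L^\pm}\ne0$ on $C^\pm$.

For small $\delta>0$, the set $\{\rho+s<\delta\}$ is a disjoint union of open sets $U^\pm\supset C^\pm$ with $\eta|_{L^\pm}\ne0$ on $U^\pm$. These sets are saturated and invariant, because leaves and orbits are connected. Choose $\chi\ge0$ with compact support in $(-\delta,\delta)$ and $\chi(0)=1$. Define a section $v^\pm$ of $L^\pm$ by $\eta(v^\pm)=\chi(\rho+s)$ on $U^\pm$, and by $v^\pm=0$ elsewhere. It is an invariant transverse vector field.

Now $v=v_0+v^++v^-$ satisfies $\eta(v)>0$ on $C$. Dividing by $\eta(v)$ and cutting off with a function of $\rho$ settles the case $k=1$.

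Suppose that $v_1,\dots,v_{k-1}$ are dual to $\eta_1,\dots,\eta_{k-1}$ near $C$. Apply the first case to $\eta_k-\sum_{i<k}\eta_k(v_i)\eta_i$, and call the resulting field $w$. Set $v_k=w-\sum_{i<k}\eta_i(w)v_i$, and replace each $v_i$ with $i<k$ by $v_i-\eta_k(v_i)v_k$.
\end{proof}

\begin{corollary}\label{levels}
Every regular value of $\mu$ is the center of an open ball $D\subset\ft^*$ with the following property. If $D'\subset D$ is an open ball and $c\in D'$, then $H_\ft(\mu^{-1}(D'),\F)\to H_\ft(\mu^{-1}(c),\F)$ is an isomorphism.
\end{corollary}

\begin{proof}
For $D$ small, Lemma \ref{dual} gives fields $v_j$ that are dual on $\mu^{-1}(D)$ to the differentials of the coordinates $\mu_j$ of $\mu$. Move each point $x$ for unit time along $\sum_j(c_j-\mu_j(x))v_j$. The coefficients are invariant basic functions of $x$, so this is an equivariant foliate deformation retraction onto $\mu^{-1}(c)$.
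\end{proof}

\subsection{A gradient-like vector field}

Assume that $\mu$ attains a regular value, so that the generic stabilizer algebra is $0$. Identify $\ft$ with $\ft^*$ by an inner product.

There are finitely many pairs $(\fh,X)$ in which $\fh$ is a stabilizer algebra and $X$ is a component of its fixed set. For each pair, $\mu(X)$ lies in an affine subspace $\mathbb A$ parallel to $\fh^\perp$. Call $c\in\ft^*$ \textbf{generic} if, for every strict inclusion $\mathbb A'\subsetneq\mathbb A$ among these subspaces, the orthogonal projection of $c$ to $\mathbb A$ does not lie in $\mathbb A'$. Generic points are dense. Fix one and put
\[
f=|\mu-c|^2 .
\]

\begin{proposition}\label{tubes}
The function $f$ is Morse--Bott. The normal bundle $\nu$ of each component $C$ of its critical set has the following properties.
\begin{itemize}
\item[1)] It has an invariant basic positive definite metric, and a disk bundle in $\nu$ is equivariantly and foliately diffeomorphic to a saturated neighborhood of $C$.
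\item[2)] It is the sum of invariant foliated subbundles $\nu^\pm$ that are orthogonal for the metric and for the Hessian of $f$. The Hessian is positive definite on $\nu^+$ and negative definite on $\nu^-$.
\item[3)] The bundle $\nu^-$ satisfies the hypotheses of Lemma \ref{gysin}.
\end{itemize}
Moreover, there is an invariant foliate vector field $V$ with $df(V)>0$ off the critical set, which near each $C$ is the fiberwise linear field $(v_+,v_-)\mapsto(v_+,-v_-)$.
\end{proposition}

\begin{proof}
\textbf{1. The critical set.} A point $x$ is critical exactly when $\beta=\mu(x)-c$ lies in $\fh=\ft_x$. Let $x$ be critical. Let $X$ be the component through $x$ of the fixed set of $\fh$, and let $\mathbb A$ be its affine subspace. Then $\mu(x)$ is the projection of $c$ to $\mathbb A$.

Every point of $C'=X\cap\mu^{-1}(c+\beta)$ is critical. It has stabilizer algebra $\fh$, since a larger one would contradict genericity. Hence $\mu:X\to\mathbb A$ is a submersion along $C'$, and $C'$ is a saturated submanifold.

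The element $\beta$ acts invertibly on the normal bundle $\nu_X$ of $X$. Otherwise the component through $x$ of the zero set of $\beta_M$ would have a generic stabilizer algebra $\fh'\subsetneq\fh$ containing $\beta$. Then $\mu(x)\in\mathbb A$ would be the projection of $c$ to a strictly larger subspace of our family.

The Hessian of $f$ along $C'$ is $2\operatorname{Hess}\mu^\beta+2|d\mu|^2$. The first term is $\pm2\omega(\beta\,\cdot\,,\cdot)$. It has kernel $TX$ and is nondegenerate on $\nu_X$. The second term vanishes on $\nu_X$ and is positive definite on $TX/TC'\cong\fh^\perp$. So $f$ is Morse--Bott. For the component $C$ of $C'$ through $x$, the Hessian is block diagonal on $\nu=\nu_X|_C\oplus\fh^\perp$.

\smallskip\noindent\textbf{2. Tubular neighborhoods.} Identify $\nu_X$ with the sum of the nonzero weight spaces of $\fh$ in $N\F|_X$. A torus acts trivially on a real line. Therefore $\nu_X\subset E$, and $g$ is positive definite on $\nu_X$.

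For a short vector $v\in\nu_X$, consider the curve with initial velocity $v$ that is tangent to the chosen complement of $T\F$ and projects to a $g$-geodesic in the local leaf spaces. Let $\exp v$ be its position at time $1$. The map $\exp$ is equivariant. It is foliate, because locally it covers the exponential map of a local leaf space.

Since $X$ is compact, $\exp$ embeds a small open disk bundle. The image is saturated, because each leaf of the disk bundle lies in a compact sphere bundle. Cutting off $|v|^2$ shows that $X$ is the zero set of an invariant basic function. Adding $|\mu-c-\beta|^2$ shows the same for $C'$.

Let $\xi_1,\dots,\xi_k$ be a basis of $\fh^\perp$. Lemma \ref{dual} gives fields $v_j$ dual to the $d\mu^{\xi_j}$ near $C'$. Send $(v,t)\in\nu_X|_C\times\R^k$ to the image of $\exp v$ under the time-one flow of $\sum t_jv_j$. On a small disk bundle this is the diffeomorphism required in 1).

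\smallskip\noindent\textbf{3. The negative bundle.} Let $\nu^\pm$ be the sums of the positive and of the negative eigenspaces of the Hessian with respect to the metric. Both tensors are invariant and basic, which gives 2). We have $\nu^-\subset\nu_X$, so $\beta$ acts invertibly on $\nu^-$ and orients it. The orthogonal projection to $\nu^-$ of the transverse Levi-Civita connection is an invariant basic metric connection. This gives 3).

\smallskip\noindent\textbf{4. The vector field.} By 2), the linear field increases $f$ off $C$ in a small tube. The complement of the open tubes of a quarter of this radius is the zero set of an invariant basic function, and $df\ne0$ on it. Lemma \ref{dual} gives a field $v$ with $df(v)=1$ there. Patch $v$ with the linear fields, using functions of the fiber norm.
\end{proof}

\subsection{Passing a critical level}

Let $\psi_s$ be the flow of $V$, and put $U_t=\{f<t\}$.

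\begin{lemma}\label{retract}
Let $t$ be a regular value of $f$. Let $O\supset U_t$ be an invariant saturated open set with $\psi_{-s}(O)\subset O$ for $s\ge0$. If every backward trajectory in $O$ enters $U_t$, then $H_\ft(O,\F)\to H_\ft(U_t,\F)$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose $t_0<t_1<t$ such that $[t_0,t]$ contains no critical value. Choose $\chi\ge0$ equal to $0$ below $t_0$ and to $1$ above $t_1$. The function
\[
\ell(x)=\int_0^\infty\chi\bigl(f(\psi_{-s}x)\bigr)\,ds
\]
is smooth, invariant and basic on $O$, and $f(\psi_{-\ell(x)}x)\le t_1$. The maps $x\mapsto\psi_{-s\ell(x)}x$, for $0\le s\le1$, form an equivariant foliate homotopy that preserves both $O$ and $U_t$. Now apply Lemma \ref{homotopy}.
\end{proof}

\begin{proposition}\label{crossing}
If $b>0$ is a critical value of $f$ and $\epsilon>0$ is small, then $H_\ft(U_{b+\epsilon},\F)\to H_\ft(U_{b-\epsilon},\F)$ is surjective.
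\end{proposition}

\begin{proof}
Let $Q$ be the union of the tubes $\{|v_+|<r',\ |v_-|<r\}$ around the critical components at level $b$. Take $r$ so small that $V$ is linear near $\overline Q$. Then take $r'$ so small that $f<b$ on the faces $|v_-|=r$. Put $Q^*=Q\cap\{v_-\ne0\}$. Let $W$ be the set of points whose backward trajectory enters $U_b$. Then $Q^*\subset W$.

Choose $\epsilon$ such that $b$ is the only critical value in $[b-\epsilon,b+\epsilon]$, and such that $f>b+\epsilon$ on $\{|v_+|=r'/2,\ v_-=0\}$. Put $S=U_{b+\epsilon}\setminus W$. The backward trajectory of a point of $S$ tends to the critical set at level $b$, so it eventually lies in $Q\cap\{v_-=0\}$. Since $f$ increases along $V$, it follows that $S\subset\{|v_+|<r'/2,\ v_-=0\}$. Choose an invariant basic function $\chi$ with compact support in $Q$ that equals $1$ near $\overline S$.

By Lemma \ref{retract}, any class on $U_{b-\epsilon}$ is represented by the restriction of a closed form $\eta$ on $W$. By Lemmas \ref{homotopy} and \ref{gysin}, we can write $\eta|_{Q^*}=\eta'+d_\ft\gamma$ with $\eta'$ closed on $Q$. The form $\eta-d_\ft(\chi\gamma)$ on $U_{b+\epsilon}\setminus S$ equals $\eta'$ near $S$. It therefore extends to a closed form on $U_{b+\epsilon}$, and this form is cohomologous to $\eta$ on $U_{b-\epsilon}$.
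\end{proof}

\begin{theorem}(\textbf{Kirwan Surjectivity})\label{lorentz}
Consider an isometric leafwise nontangent Hamiltonian action of a torus $T$ on a closed presymplectic manifold with a transverse metric of signature $(p,q)$, where $\min(p,q)\le1$. Then $\kappa:H_\ft(M,\F)\to H_\ft(\mu^{-1}(a),\F)$ is surjective for every regular value $a$.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected and that $\mu^{-1}(a)\ne\varnothing$. After a change of sign, $g$ is Riemannian or Lorentzian. The Riemannian case is due to Lin and Wang \cite{LW24}; the arguments above also cover it, with $E=N\F$.

In the Lorentzian case, let $D$ be the ball around $a$ from Corollary \ref{levels}, and choose the generic point $c$ in $D$. By Lemma \ref{retract}, Proposition \ref{crossing} and induction over the critical values of $f$, the map $H_\ft(M,\F)\to H_\ft(U_\epsilon,\F)$ is surjective for small $\epsilon>0$. The set $U_\epsilon$ is the preimage of a small ball around $c$. By Corollary \ref{levels}, the restriction maps from $\mu^{-1}(D)$ to $U_\epsilon$ and to $\mu^{-1}(a)$ are both isomorphisms.
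\end{proof}

\begin{remark}
There are many Lorentzian examples that are not Riemannian. The geodesic flow of a hyperbolic surface is transversely symplectic and Lorentzian, and so is the suspension of a hyperbolic matrix in $SL(2,\Z)$. One may multiply either of them by any closed Hamiltonian $T$-manifold, or twist this product by a flat bundle of equivariant symplectic isometries.
\end{remark}

\section{A pseudo-K\"ahler counterexample}\label{example}

\subsection{Construction}

Equip $\C^2$ with the Hermitian form $\langle z,z'\rangle=\bar z_1z_1'-\bar z_2z_2'$. Let $G=SU(1,1)/\{\pm1\}$, and let $\Gamma\subset G$ be a torsion-free cocompact lattice. The quotient by $\Gamma$ of the disk of positive lines in $\C^2$ is a closed surface $\Sigma$ of genus $m\ge2$, and $Y=\Gamma\backslash G$ is its unit tangent bundle. Define a left-invariant coframe $\alpha,\beta,\gamma$ on $G$, and hence a coframe on $Y$, by
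\[
x^{-1}dx=\begin{pmatrix}i\alpha&\gamma+i\beta\\ \gamma-i\beta&-i\alpha\end{pmatrix}.
\]

On $S^2$ we use cylindrical coordinates $\mu\in[-\frac12,\frac12]$ and $\theta\in\R/\pi\Z$. Thus $2\theta$ is the usual angle and $d\theta\wedge d\mu$ is an area form. The circle $T=\R/\pi\Z$ acts by rotation. Put $r=\sqrt{1-\mu^2}$, which is an analytic function on $S^2$. On $M=Y\times S^2$ define
\begin{equation}\label{form}
\omega=d\theta\wedge d\mu-d(\alpha+r\beta),\qquad R=X_\mu-\mu\,\partial_\theta,\qquad
X_\mu=i\begin{pmatrix}1&-r\\ r&-1\end{pmatrix}.
\end{equation}
Here $X_\mu$ is regarded as a left-invariant vector field. Away from the poles of $S^2$ we have $\omega=-d\lambda$, where
\[
\lambda=\mu\,d\theta+\alpha+r\beta .
\]
We write $Z_c=\mu^{-1}(c)$.

\begin{proposition}\label{model}
The form $\omega$ is presymplectic, and its null foliation $\F$ is spanned by $R$. The $T$-action is leafwise nontangent and Hamiltonian with moment map $\mu$. On $M\setminus Z_0$ the leaves are the orbits of a free circle action. There is an invariant real analytic transverse pseudo-K\"ahler metric of signature $(2,2)$ with K\"ahler form $\omega$.
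\end{proposition}

\begin{proof}
\textbf{1. The developing map.} Put $a=\sqrt{(1+\mu)/2}$, $b=\sqrt{(1-\mu)/2}$ and $w=(a,b)\in\C^2$. Then $\langle w,w\rangle=\mu$ and $2ab=r$. For $|\mu|<\frac12$ define
\[
\Phi(x,\mu,\theta)=\pm e^{i\theta}xw\in(\C^2\setminus0)/\{\pm1\},\qquad x\in G .
\]
Direct substitution gives
\[
\Phi^*\langle z,z\rangle=\mu,\qquad \Phi^*\operatorname{Im}\langle z,dz\rangle=\lambda .
\]
A vector $(X,\dot\mu,\dot\theta)$ lies in $\ker d\Phi$ exactly when $\dot\mu=0$ and $Xw=-i\dot\theta w$. We have $X_\mu w=i\mu w$, and a solution with $\alpha(X)=0$ is zero. So $\Phi$ is a submersion whose kernel is spanned by $R$. Since $d\operatorname{Im}\langle z,dz\rangle$ is a constant symplectic form, $\ker\omega=\R R$ away from the poles.

At a pole we have $dr=0$. There $\omega$ is the sum of the area form of $S^2$ and the nonzero $2$-form $-d\alpha-r\,d\beta$ on $Y$. It therefore has rank $4$, and it kills $R$ by continuity. Clearly $\iota(\partial_\theta)\omega=d\mu$. The action is leafwise nontangent because $X_\mu\neq0$.

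\smallskip\noindent\textbf{2. The leaves.} We have $X_\mu^2=-\mu^2I$. For $\mu\neq0$ the flow of $R/\mu$ thus has period $\pi$. This circle action is free, because $\Gamma$ meets every compact subgroup of $G$ trivially. On $Z_0$ the field $R=X_0$ is nilpotent, and it generates the horocycle flow of $Y$.

Define $\varpi:M\setminus Z_0\to\Sigma$ by sending $(x,\mu,\theta)$ to the line $\C xw$ if $\mu>0$, and to its orthogonal line if $\mu<0$. This is an invariant submersion, constant on the leaves.

\smallskip\noindent\textbf{3. The metric.} For $|\mu|<\frac12$, the flat transverse metric $g_0=2\Phi^*\langle dz,dz\rangle$ is pseudo-K\"ahler with K\"ahler form $\omega$. Put
\[
g=g_0+\frac{2\mu}{1-4\mu^2}\,d\mu^2-8\mu\,\lambda^2 .
\]
This tensor is invariant and basic, and it equals $g_0$ along $Z_0$.

For $\mu\ne0$ put $\vartheta=\lambda/\mu$. The splitting $\C^2=\C z\oplus z^\perp$ gives
\[
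g_0=-\mu\,\varpi^*g_\Sigma+\frac{d\mu^2}{2\mu}+2\mu\,\vartheta^2,
\]
where $g_\Sigma$ is a positive multiple of the hyperbolic metric. Hence
\begin{equation}\label{calabi}
g=-\mu\,\varpi^*g_\Sigma+\frac{d\mu^2}{\varphi}+\varphi\,\vartheta^2,\qquad\varphi=2\mu(1-4\mu^2).
\end{equation}
This is Calabi's ansatz, cf.\ \cite{HS02}. It has signature $(2,2)$ and is compatible with $\omega=\vartheta\wedge d\mu-\mu\,d\vartheta$.

The associated almost complex structure is integrable. Indeed, its $(1,0)$-forms are spanned by the differential of a local conformal coordinate on $\Sigma$ and by $d\mu/\varphi+i\vartheta$, and $d\vartheta$ is the pullback of a $2$-form on $\Sigma$. By continuity $g$ is pseudo-K\"ahler across $Z_0$.

Finally, $\varphi'(\pm\frac12)=-4$ and $\theta$ has period $\pi$. So $d\mu^2/\varphi+\varphi\,d\theta^2$ extends to a definite analytic metric near each pole of $S^2$, and $\varphi\,d\theta$ extends to an analytic $1$-form vanishing there. By \eqref{calabi}, $g$ extends analytically and nondegenerately over the poles.
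\end{proof}

\begin{remark}
The fibers of $\Phi$ are connected. Thus the leaf space of $\{|\mu|<\frac12\}$ is the quotient of $\{z\ne0:|\langle z,z\rangle|<\frac12\}$ by the linear action of the preimage of $\Gamma$ in $SU(1,1)$. The leaf space of $M\setminus Z_0$ is a manifold. So $M/\F$ is a symplectic quasifold, in the sense that it is locally the quotient of a symplectic open subset of $\R^4$ by a countable affine group.
\end{remark}

\subsection{Basic forms near the horocyclic level}

Consider the eight invariant basic forms
\begin{equation}\label{eight}
1,\qquad d\mu,\ \lambda,\qquad\omega,\ d\mu\wedge\lambda,\qquad d\mu\wedge\omega,\ \lambda\wedge\omega,\qquad\omega^2 .
\end{equation}
They are linearly independent at every point with $|\mu|<\frac12$. This is because $d\mu$ and $\lambda$ are independent and $\omega$ is nondegenerate on the rank $4$ bundle $N\F$. Let $\widehat\Omega$ be the free $\R[[\mu]]$-module that they span.

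\begin{lemma}\label{jets}
The Taylor series along $Z_0$ of any invariant basic form lies in $\widehat\Omega$.
\end{lemma}

\begin{proof}
Expand the form in the coframe $\alpha,\beta,\gamma,d\theta,d\mu$. Its coefficients form a vector-valued function $F(y,\mu)$, with $y\in Y$. For a left-invariant $1$-form $\zeta$ we have
\[
\mathcal L_R\zeta=-\zeta\circ\operatorname{ad}X_\mu+\zeta(\partial_\mu X_\mu)\,d\mu,\qquad
\mathcal L_Rd\theta=-d\mu,\qquad\mathcal L_Rd\mu=0 .
\]
So invariance under $R$ is an equation
\[
X_\mu F+A(\mu)F=0,
\]
where the matrix $A(\mu)$ is analytic in $\mu$ and independent of $y$. The matrix $A(0)$ is nilpotent, because $\operatorname{ad}X_0$ is.

Let $\sum F_k(y)\mu^k$ be the Taylor series of $F$. We claim that every $F_k$ is constant. If $F_0,\dots,F_{k-1}$ are constant, then so is $X_0F_k+A(0)F_k$. Since $A(0)$ is nilpotent, $F_k$ is a polynomial in time along each orbit of $X_0$. It is bounded, so it is constant along each orbit. The horocycle flow on $Y$ has dense orbits by Hedlund's theorem \cite{He36}, and the claim follows.

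The Taylor series is therefore a solution over $\R[[\mu]]$ of the linear system
\[
A(\mu)F=0,\qquad\iota_RF=0 .
\]
Fix a small real $\mu\neq0$. Through $\Phi$, the solutions of the system at this value correspond to the alternating real forms on $\C^2$ that are fixed by the stabilizer of $w$ in $U(1,1)$. This stabilizer fixes $\C w$ and rotates $w^\perp$, so the solution space has dimension $4\cdot2=8$.

Hence the solution space over $\R((\mu))$ has dimension $8$, and \eqref{eight} is a basis of it. This basis remains independent at $\mu=0$. A solution without poles therefore has its coordinates in $\R[[\mu]]$.
\end{proof}

In particular, an invariant basic $1$-form $\eta$ is a constant combination of $d\mu$ and $\lambda$ along $Z_0$. Since $\lambda(\partial_\theta)=\mu$, we get
\begin{equation}\label{noconn}
\eta(\partial_\theta)=0\quad\text{on }Z_0 .
\end{equation}
Equivalently, every invariant transverse vector field is tangent to the regular level $Z_0$. So Lemma \ref{dual} is false in signature $(2,2)$.

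\subsection{Failure of the Kirwan package}

\begin{theorem}\label{failure}
The Hamiltonian presymplectic manifold \eqref{form} has the following properties.
\begin{itemize}
\item[1)] $H^1_\ft(M,\F)=0$, whereas $H_\ft(Z_c,\F)\cong H(\Sigma)$ for $0<|c|<\frac12$. So the Kirwan map at $c$ is not surjective.
\item[2)] The restriction map $H_\ft(M,\F)\to H_\ft(M^T,\F)$ is not injective.
\item[3)] The basic Betti numbers of $M$ are $1,0,2,4m,2$. The bounds predicted by the Morse inequalities for $\mu$ are $1,2m,2,2m,1$.
\end{itemize}
\end{theorem}

\begin{proof}
1) The fields $R/c$ and $\partial_\theta$ generate a free action of a $2$-torus on $Z_c$, with quotient $\Sigma$. Hence $H_\ft(Z_c,\F)\cong H_T(Z_c/\F)\cong H(\Sigma)$.

A class in $H^1_\ft(M,\F)$ is represented by a closed invariant basic $1$-form $\eta$ with $\eta(\partial_\theta)=0$. By Lemma \ref{jets} its Taylor series is $p_1(\mu)\,d\mu+p_2(\mu)\lambda$. Evaluating on $\partial_\theta$ gives $\mu p_2=0$, so $p_2=0$. Thus $\eta$ pulls back to zero on $Z_0$. Since $Z_0$ contains a slice $Y\times\{\mathrm{pt}\}$ and $H^1(M)=H^1(Y)$, the form $\eta$ is exact. Its primitive is basic and invariant, so $[\eta]=0$.

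\smallskip
2) Let $u\in\ft^*$ be dual to $\partial_\theta$. Let $\chi$ have compact support in $(-\frac12,\frac12)$, with $\chi(0)=1$. The equivariant form
\[
\Theta=u^2\chi(\mu)+u\chi'(\mu)\,\omega+\tfrac12\chi''(\mu)\,\omega^2
\]
is closed, because $\iota(\partial_\theta)\omega=d\mu$ and $d\mu\wedge\omega^2=0$. It vanishes near $M^T=Z_{-1/2}\cup Z_{1/2}$. Suppose that $\Theta=d_\ft(u\eta_1+\eta_3)$, with $\eta_j$ of degree $j$. Then $\eta_1(\partial_\theta)=-\chi(\mu)$, contrary to \eqref{noconn}.

\smallskip
3) By averaging over $T$, the basic cohomology is computed by invariant forms. Let $\Omega_\pm$ be the complex of invariant basic forms supported in $\{\pm\mu\ge0\}$. Lemma \ref{jets} and Borel's lemma give an exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow\Omega_+\oplus\Omega_-\longrightarrow\Omega(M,\F)^T\longrightarrow\widehat\Omega\longrightarrow0 .
\end{equation}

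Let $\mathcal E$ be one half of the radial vector field of $\C^2$. Then $\iota_{\mathcal E}d\mu=\mu$, $\iota_{\mathcal E}\lambda=0$ and $\iota_{\mathcal E}\omega=-\lambda$, so $\iota_{\mathcal E}$ acts on $\widehat\Omega$. The derivation $d\iota_{\mathcal E}+\iota_{\mathcal E}d$ fixes each of $\mu,d\mu,\lambda,\omega$. It is therefore invertible modulo constants. Hence $H(\widehat\Omega)=\R$, spanned by the constant function.

Next consider $\Omega_+$. The leaf space $B_+$ of $\{\mu>0\}$ is an oriented open disk bundle over $\Sigma$. The map $(y,\mu)\mapsto\pm y(\sqrt\mu,0)$ identifies the complement of its zero section with $Y\times(0,\frac12)$. Adding $Y\times\{0\}$ gives the closed disk bundle $\overline B_+$. In these coordinates the projection to the leaf space is
\[
(x,\mu,\theta)\longmapsto\bigl(x\,k(\mu)\operatorname{diag}(e^{i\theta},e^{-i\theta}),\ \mu\bigr),\qquad
k(\mu)=\frac1{\sqrt\mu}\begin{pmatrix}a&b\\ b&a\end{pmatrix}.
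\]
It has the section $(y,\mu)\mapsto(y\,k(\mu)^{-1},\mu,0)$.

Each derivative of these two maps is bounded by a power of $1/\mu$. So both maps preserve vanishing to infinite order at $\mu=0$. It follows that $\Omega_+$ is the complex of invariant forms on $\overline B_+$ that are flat along the boundary, and
\[
H^j(\Omega_+)\cong H^j(\overline B_+,\partial\overline B_+)\cong H^{j-2}(\Sigma).
\]
The same holds for $\Omega_-$, after interchanging the two coordinates of $\C^2$. The constant function lifts in \eqref{ses}, so the connecting map vanishes and the Betti numbers are $1,0,2,4m,2$.

Finally, $\mu$ is a basic Morse--Bott function with two critical submanifolds, of indices $0$ and $2$. Each has leaf space $\Sigma$ and oriented negative bundle. The Morse polynomial is thus $(1+t^2)(1+2mt+t^2)$.
\end{proof}

For Riemannian foliations the basic Morse inequalities do hold, by \'Alvarez L\'opez \cite{AL93} and Lin--Wang \cite{LW24}.

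\begin{corollary}\label{allsign}
Let $p,q\ge2$, with $p+q$ even. Then Kirwan surjectivity fails for an isometric leafwise nontangent Hamiltonian circle action on some closed presymplectic manifold with a transverse metric of signature $(p,q)$.
\end{corollary}

\begin{proof}
Let $K$ be a torus of dimension $p+q-4$. Give it a constant symplectic form, a constant metric of signature $(p-2,q-2)$ and the trivial action. Consider $M\times K$. Pull a nonzero class of $H^1(\Sigma)$ back to $Z_c\times K$, where $0<|c|<\frac12$. If it extended to $M\times K$, then restriction to $M\times\{\mathrm{pt}\}$ would contradict Theorem \ref{failure}.
\end{proof}

\section{Hamiltonian actions on general presymplectic manifolds}\label{general}

In this section $(N,\sigma,\mu)$ is a closed connected symplectic Hamiltonian $G$-manifold, where $G$ is compact, connected and nontrivial. We assume that $G$ acts freely on $Z=\mu^{-1}(0)\ne\varnothing$. The symplectic quotient $(B,\sigma_B)$ is connected by \cite{Kir84}. For a function $h$, we define $X_h$ by $\iota(X_h)\sigma=dh$.

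An invariant function $H$ on $N$ defines a presymplectic form
\[
\omega_H=\sigma+dH\wedge dt\quad\text{on }M=N\times\R/\Z .
\]
Its null foliation $\F_H$ is spanned by $\partial_t+X_H$. The $G$-action is leafwise nontangent and Hamiltonian, with moment map $\mu$. If $dH=0$ along $Z$, then the leaves in $Z\times\R/\Z$ are the circle fibers, so
\[
H_\fg(Z\times\R/\Z,\F_H)=H_G(Z)=H(B).
\]
For $H=0$ the Kirwan map is the classical one, and it is surjective.

\begin{theorem}\label{maximal}
There are arbitrarily $C^\infty$-small invariant functions $H$, flat along $Z$, such that the image of $\kappa:H_\fg(M,\F_H)\to H(B)$ is the subring generated by $[\sigma_B]$ and the characteristic classes of $Z\to B$.
\end{theorem}

\begin{proof}
\textbf{1. The perturbation.} Fix an invariant inner product on $\fg$, with orthonormal basis $\xi_1,\dots,\xi_l$. Put $\mu_a=\mu^{\xi_a}$ and $\rho=\sum\mu_a^2$. Let $(f_1,\dots,f_n)$ embed $B$ in $\R^n$. Pull back the functions $f_i$ and $f_if_j$ to $Z$, and extend them to invariant functions on $N$. Let $\mathcal H$ be the finite set consisting of these extensions and $\rho$. Let $h_1,h_2,\dots$ be a sequence in $\mathcal H$ that takes each value infinitely often.

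Choose positive numbers $c_j$ decreasing to $0$. Choose functions $\chi_j$ with disjoint compact supports in $(0,\infty)$, such that $\chi_j=1$ near $c_j$. If $\epsilon_j>0$ tends to $0$ fast enough, then
\[
H=\sum_j\epsilon_j\,\chi_j(\rho)\,h_j
\]
is smooth, flat along $Z$, and as small as we wish.

\smallskip\noindent\textbf{2. Infinitesimal invariance.} Take a basic form on $M$, and let $\eta$ be its restriction to $N\times\{0\}$. Then $\eta$ is invariant under the time-one flow of $X_H$. Hamiltonian flows of invariant functions preserve $\rho$. So near $\{\rho=c_j\}$ this map is the time-$\epsilon_j$ flow of $X_{h_j}$. Taylor's formula gives
\[
|\mathcal L(X_{h_j})\eta|\le C\epsilon_j\quad\text{on }\{\rho=c_j\},
\]
with $C$ independent of $j$. Since $\mu$ is a submersion along $Z$, each point of $Z$ is a limit of points $x_j$ with $\rho(x_j)=c_j$. Consequently
\begin{equation}\label{inf}
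\mathcal L(X_h)\eta=0\quad\text{at every point of $Z$, for all }h\in\mathcal H .
\end{equation}

\smallskip\noindent\textbf{3. Descent to $B$.} We have $X_\rho=2\sum\mu_a(\xi_a)_N$. For $h=\rho$, equation \eqref{inf} thus says that $\sum_ad\mu_a\wedge\iota(\xi_a)\eta=0$ along $Z$. Multiply by the product of all $d\mu_b$ with $b\ne a$. This gives $d\mu_1\wedge\dots\wedge d\mu_l\wedge\iota(\xi_a)\eta=0$, so $\iota(\xi_a)\eta$ pulls back to zero on $Z$. The same applies to $d\eta$. Hence $\eta|_Z$ is the pullback of a form $\bar\eta$ on $B$.

\smallskip\noindent\textbf{4. The forms on $B$.} For invariant $h$, the field $X_h$ is tangent to $Z$ and projects to the Hamiltonian vector field of the reduced function. So by \eqref{inf}, $\bar\eta$ is invariant under every $X_{f_i}$ and every $X_{f_if_j}$. Expanding $\mathcal L(X_{f_if_j})\bar\eta$ gives
\[
df_i\wedge\iota(X_{f_j})\bar\eta+df_j\wedge\iota(X_{f_i})\bar\eta=0 .
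\]
At each point $b\in B$, these operators span the action of $\mathfrak{sp}(T_bB)$ on $\Lambda T_b^*B$. The invariants of that action are the polynomials in $\sigma_B$. Thus $\bar\eta=\sum_kp_k\sigma_B^k$ for functions $p_k$. Invariance under the $X_{f_i}$ makes these functions constant.

It follows that every equivariant basic form on $M$ restricts on the zero level to an element of $(S\fg^*)^G\otimes\R[\sigma|_Z]$. The isomorphism $H_G(Z)\cong H(B)$ sends invariant polynomials to characteristic classes, and $[\sigma|_Z]$ to $[\sigma_B]$. So the image of $\kappa$ lies in the stated subring. Conversely, the invariant polynomials and $\omega_H+\mu$ are closed equivariant basic forms on $M$.
\end{proof}

\begin{remark}
Take $N=S^2\times B$, with the circle rotating $S^2$. Then every closed connected symplectic manifold $B$ is the reduced leaf space of a clean Hamiltonian circle action whose Kirwan map reaches only the polynomials in $[\sigma_B]$.
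\end{remark}

\end{document}
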